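# A Sharp Local-to-Global Law for Generalized Tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized tensor $\otimes^k_n$ of Wang, Wang and Wang expresses that one knows how to answer $n$ questions so that at least $k$ answers are correct. We ask when such knowledge about small groups of questions amounts to such knowledge about all of them. For every sufficiently large $d$ we prove the following law: an agent who knows how to answer any $2^d+d$ questions from a list of yes/no questions with at most $d$ errors also knows how to answer the whole list with at most $d$ errors. The number $2^d+d$ is optimal, and the extremal obstruction is unique. The question is the combinatorial core of a problem on *frequency computation* that goes back to Kinber. As a consequence, the conjecture of Hinrichs and Wechsung (1997) on polynomial-time frequency classes holds for all sufficiently large $d$, and hence in all but finitely many instances. It was previously known for $d\le 3$.

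## 1 Introduction

The tensor disjunction of dependence logic is defined by splitting a team into two parts. Wang, Wang and Wang [12] gave it an epistemic meaning by identifying it with Medvedev's weak disjunction [8]: one knows a pair of answers, at least one of which is right. This reading led them to the connectives $\otimes^k_n$, for $n$ answers of which at least $k$ are right. They studied the expressive power and uniform definability of these connectives, and proposed their combinatorics as a topic for further work.

A basic feature of ordinary know-how is that it aggregates. If one knows how to answer each question, then one knows how to answer all of them. Know-how with errors behaves differently. Suppose that three hidden coins are known to show the same face. For any two of them, the guess "heads, tails" contains only one error. Yet every guess about all three may contain two errors. So we ask: how large must $n$ be for the following principle to hold?

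> If one knows how to answer any $n$ questions from a list of yes/no questions with at most $d$ errors, then one knows how to answer the whole list with at most $d$ errors.

This question has a long history in another subject. Following Rose [9] and Trakhtenbrot [10], a language is *$(m,n)$-computable* if an algorithm answers any $n$ distinct membership queries so that at least $m$ answers are correct. Thus $\otimes^m_n$ is the propositional form of frequency computation. Let $(m,n)\mathrm P$ be the corresponding polynomial-time class. Inclusions between these classes reduce to questions about finite sets of binary strings [7].

Kinber conjectured that the class depends only on the number of errors $d=n-m$. Hinrichs and Wechsung [5] refuted this by proving
$$(m,m+d)\mathrm P\supsetneq(m+1,m+d+1)\mathrm P\qquad\text{for }m<2^d .$$
They also proved that equality holds once $m$ is large enough in terms of $d$. The *Hinrichs–Wechsung conjecture* says that equality holds as soon as $m\ge 2^d$. The cases $d\le2$ are easy, and Hertrampf and Minnameier [4] settled $d=3$ with the help of a computer search. To our knowledge, no further case was known.

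Geometrically, we are asking how many *coordinates* are needed to certify that a set of strings lies in no Hamming ball of radius $d$. The closest recent work is by Alon, Jin and Sudakov [1], who proved that $2^{d+1}$ *strings* suffice. Their theorem readily gives $O(d2^d)$ coordinates. We obtain the exact value $2^d+d$ for all $d\ge d_0$. The constant $d_0$ is effective but large, and we do not compute it. In particular, we do not settle the conjecture for $4\le d<d_0$.

The paper proceeds as follows. Section 2 translates the epistemic question into one about strings and states the main theorem. In Section 3 we associate a packing of a cube with each minimal obstruction. A coordinate that belongs to only one string accounts for one unit of volume, out of $2^d$ units. Sections 4 and 5 show that the unused volume pays for all the other coordinates, with at most $d$ exceptions. In Section 6 we derive the epistemic law and the result on frequency classes.

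## 2 Preliminaries: Generalized Tensors and Hamming Radius

A *model* $\mathcal M$ is a non-empty set $W$ of worlds with a valuation of the letters $p_1,p_2,\dots$. A *state* is a subset of $W$. We need only two clauses of the support semantics of inquisitive logic with generalized tensors. As usual, $?p$ is the polar question $p\vee\neg p$.

**Definition 1 (Support [12]).**

- $\mathcal M,s\Vdash\ ?p$ iff $p$ has the same truth value in all worlds of $s$.
- $\mathcal M,s\Vdash\otimes^k_n(\alpha_1,\dots,\alpha_n)$ iff there are $s_1,\dots,s_n\subseteq s$ such that $\mathcal M,s_i\Vdash\alpha_i$ for all $i$, and each world of $s$ lies in at least $k$ of the $s_i$.

By [12, Section 6.2], the know-how formula $\mathsf{Kh}\,\alpha$ is true in $\mathcal M$ iff $\mathcal M,W\Vdash\alpha$. Throughout, $d\ge1$. For a finite index set $I$ with $|I|>d$, put
$$\theta_d(I)=\otimes^{|I|-d}_{|I|}(?p_i: i\in I).$$

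We identify a binary string on a finite set $X$ of coordinates with a subset of $X$. We write $x+x'$ for symmetric difference, and $x+u$ for $x$ with the coordinate $u$ flipped. Hamming distance is $\operatorname{dist}$, and $\operatorname{dist}_Z$ counts only the coordinates in $Z$. Logarithms have base 2.

**Definition 2 (Radius).** The *radius* of $V\subseteq\{0,1\}^X$ is the least $r\ge0$ such that some string, called a *centre*, is within distance $r$ of every member of $V$.

**Proposition 3.** $\mathsf{Kh}\,\theta_d(I)$ is true in $\mathcal M$ iff the strings $\{i\in I: p_i\text{ is true at }w\}$, for $w\in W$, form a set of radius at most $d$.

*Proof.* Given states $s_i$ as in Definition 1, let the $i$-th bit of $c$ be the value of $p_i$ on $s_i$, chosen arbitrarily if $s_i$ is empty. Every world agrees with $c$ in at least $|I|-d$ places. Conversely, given a centre $c$, let $s_i$ consist of the worlds that agree with $c$ at $i$. ∎

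The lower bound $2^d+d$ is due to Hinrichs and Wechsung [5]. The following example exhibits it. Take a set $Z$ of $d$ coordinates and one further coordinate $y_z$ for each $z\subseteq Z$. Let
$$V_d=\{z\cup\{y_z\}: z\subseteq Z\}.$$

**Proposition 4.** $V_d$ has radius greater than $d$. After deleting any one of its $2^d+d$ coordinates, it has radius at most $d$.

*Proof.* Let $c$ be any string, and put $z=Z\setminus c$. The distance from $c$ to $z\cup\{y_z\}$ exceeds $d$ unless $c\setminus Z=\{y_z\}$. In that case take $z'\subseteq Z$ at distance 1 from $z$. The distance from $c$ to $z'\cup\{y_{z'}\}$ is $d+1$.

After deleting $y_z$, every member is within distance $d$ of $Z\setminus z$. After deleting a coordinate of $Z$, every member is within distance $d$ of $\varnothing$. ∎

**Definition 5 (Critical set).** A set $V\subseteq\{0,1\}^X$ is *$d$-critical* if its radius exceeds $d$, while deleting any one coordinate or any one string leaves radius at most $d$.

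Every set of radius greater than $d$ has a projection with a $d$-critical subset: first minimize the set of coordinates, and then the set of strings. Our main result is the following.

**Theorem 6.** There is a constant $d_0$ such that, for all $d\ge d_0$, every $d$-critical set $V\subseteq\{0,1\}^X$ satisfies
$$|X|\le 2^d+d.$$
Equality holds only if $V$ is $V_d$, up to permuting and complementing coordinates.

## 3 Critical sets

In Sections 3–5 we fix a $d$-critical set $V\subseteq\{0,1\}^X$, with $d$ sufficiently large. We may assume that $|X|>2d+1$. The letters $v,w,z$ now range over $V$. Asymptotic notation refers to $d\to\infty$ and is uniform in $V$.

### 3.1 Witnesses

**Lemma 7.** No coordinate is constant on $V$, and $\operatorname{dist}(v,w)\le2d$ for all $v,w$.

*Proof.* Deleting a constant coordinate does not change the radius, which gives the first claim. After deleting any coordinate, $v$ and $w$ have distance at most $2d$. Hence $\operatorname{dist}(v,w)\le2d+1<|X|$, so they agree at some coordinate. Deleting that coordinate gives the second claim. ∎

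By complementing coordinates, we arrange that **each coordinate belongs to at most half of the strings in $V$**. The average distance from $v$ to the members of $V$ is then at least $|v|/2$, so $|v|\le4d$.

A coordinate is *private* to $v$ if $v$ is the only member of $V$ containing it. Every other coordinate belongs to at least two members, and is called *shared*. Let $t_v$ be the number of coordinates private to $v$, and let $Y$ be the set of shared coordinates.

A *witness* for $v$ is a string within distance $d$ of every member of $V\setminus\{v\}$. Witnesses exist by criticality. Choose a witness $a_v$ as close as possible to $v$, and subject to this, with as few private coordinates as possible. Write
$$\operatorname{dist}(a_v,v)=d+1+e_v,\qquad e_v\ge0 .$$
We say that $v$ *uses* the coordinates in $v\cup a_v$. Since $a_v$ is within distance $d$ of some member of $V$, we have $|a_v|\le5d$. So each string uses at most $9d$ coordinates.

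**Lemma 8.** No $a_v$ contains a private coordinate. If $t_v\ge1$, then $e_v=0$.

*Proof.* Let $y$ be private to $v$. Suppose first that $y\in a_w$ for some $w\ne v$. The string $a_w+y$ is closer than $a_w$ to every member of $V$ except $v$. By the choice of $a_w$, it is not a witness for $w$. Hence $\operatorname{dist}(a_w,v)=d$.

Now let $u\in a_w+w$ with $u\ne y$. The string $a_w+y+u$ is closer to $w$ than $a_w$ is, and it is no farther from any member except possibly $v$. So its distance from $v$ exceeds $d$. This forces $v$ to agree with $a_w$ at $u$. They also agree at $y$, and thus on all of $a_w+w$. Therefore
$$\operatorname{dist}(v,w)=\operatorname{dist}(v,a_w)+\operatorname{dist}(a_w,w)\ge2d+1,$$
contrary to Lemma 7.

It follows that $t_v\le\operatorname{dist}(a_w,v)\le d$ for any $w\neq v$. Hence $a_v+v$ contains a shared coordinate $u$. If $y\in a_v$, then $a_v+y+u$ is a witness for $v$ at the same distance from $v$, with fewer private coordinates. So $y\notin a_v$.

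Finally, take a centre of the set obtained by deleting $y$, and extend it by 0 at $y$. This is a witness for $v$ at distance at most $d+1$ from $v$. ∎

### 3.2 Regions

Let $Q$ be the set of all strings on $X$ that contain every private coordinate. It is a cube whose directions are the elements of $Y$. For $U\subseteq Q$ put
$$\operatorname{vol}U=2^d\,|U|/|Q| .$$
The *region* of $v$ is
$$R_v=\{x\in Q:\operatorname{dist}(x,a_v)-\operatorname{dist}(x,v)\ge d+1\}.$$
Packing such sets into a cube is essentially the probabilistic argument of [1, Section 3]. Here we fix the private coordinates, which enlarges the regions. Volumes will be estimated as follows.

**Lemma 9.** Let $S$ be a sum of $n\ge0$ independent uniform signs, and let $\sigma$ be an integer.

1. If $n\ge\sigma$, then $\Pr(S\ge\sigma)\ge2^{-\max(\sigma,0)-1}$.
2. If $n\ge\sigma+2$ and $\sigma\le d+1$, then $\Pr(S\ge\sigma)\ge(d+4)2^{-d-4}$.

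*Proof.* For $\sigma<0$ the probability is at least $1/2$, so let $\sigma\ge0$. For (1), require the first $\sigma$ signs to be positive and the rest to have non-negative sum. For (2), require at most one negative sign among the first $\sigma+2$, and the rest to have non-negative sum. The latter event has probability at least $(\sigma+3)2^{-\sigma-3}$, which decreases with $\sigma$. ∎

**Lemma 10.**

1. If $x\in R_v$, then $v$ is the unique member of $V$ nearest to $x$. In particular, the regions are disjoint.
2. If $t_v=0$, then $\operatorname{vol}R_v\ge1/4$.
3. If $t_v\ge1$, then $R_v$ is the subcube of points that agree with $v$ on $J_v:=(a_v+v)\cap Y$. Here $|J_v|=d+1-t_v$ and $\operatorname{vol}R_v=2^{t_v-1}$.

*Proof.* For $x\in R_v$ and $w\ne v$ we have $\operatorname{dist}(x,w)\ge\operatorname{dist}(x,a_v)-d>\operatorname{dist}(x,v)$. This proves (1). By Lemma 8, for a uniformly random $x\in Q$ the difference defining $R_v$ equals $t_v$ plus a sum of $d+1+e_v-t_v$ independent signs. Now (2) follows from Lemma 9(1), and (3) follows from $e_v=0$. ∎

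The *deficiency* of $V$ is
$$\Delta=2^d-\sum_v t_v .$$
Since $2^{t-1}=t$ for $t\in\{1,2\}$ and $2^{t-1}-t\ge t/3$ for $t\ge3$, Lemma 10 gives
$$\Delta\ \ge\ \tfrac14\,|\{v:t_v=0\}|+\tfrac13\sum_{t_v\ge3}t_v\ \ge\ 0.$$
Consequently
$$|\{v:t_v\notin\{1,2\}\}|\le4\Delta,\qquad \sum_{t_v\in\{1,2\}}\operatorname{vol}R_v\ge2^d-4\Delta. \tag{1}$$

We have $|X|=2^d-\Delta+|Y|$. Our aim is therefore to prove
$$|Y|\le d+(3/4+o(1))\Delta .$$
Every error term below is proportional to $\Delta$. In particular, $o(\Delta)$ means at most $\varepsilon(d)\Delta$ with $\varepsilon(d)\to0$, so it vanishes when $\Delta=0$. This is how asymptotic estimates will yield an exact bound.

### 3.3 Enlarged regions

**Definition 11 (Degree).** Let $\deg y$ be the number of members of $V$ that use $y$. Put $K=\lceil\log^2d\rceil$ and $D=K^2$. A coordinate $y$ is

- *rare* if $\deg y\le D$;
- *medium* if $D<\deg y\le d^5$;
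- *frequent* if $\deg y>d^5$.

A member of $V$ is *long* if it uses more than $K$ non-frequent coordinates, and *short* otherwise.

Private coordinates have degree 1 by Lemma 8. Let $F\subseteq X$ be any set containing all of them. Relative to $F$, define for $x\in Q$
$$h_v(x)=\operatorname{dist}_{X\setminus F}(x,a_v)+|a_v\cap F|-d-1,\qquad \ell_w(x)=\operatorname{dist}_{X\setminus F}(x,w)-|w\cap F|,$$
and put
$$\delta(v,w)=\operatorname{dist}_{X\setminus F}(a_v,w)+|a_v\cap F|+|w\cap F|=\operatorname{dist}(a_v,w)+2|a_v\cap w\cap F|.$$
The triangle inequality gives
$$h_v(x)-\ell_w(x')\le\operatorname{dist}(x,x')+\delta(v,w)-d-1. \tag{2}$$
In particular,
$$h_v(x)<\ell_w(x')+\operatorname{dist}(x,x')\qquad\text{if }v\ne w\text{ and }a_v\cap w\cap F=\varnothing. \tag{3}$$
Call $v$ and $w$ *linked* if they are equal or use a common coordinate of $F$. Then (3) applies to all unlinked strings.

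Define the *enlarged region*
$$T(v,w)=\{x\in Q:h_v(x)\ge\ell_w(x)\}.$$
In the notation of Lemma 9, its volume is $2^d\Pr(S\ge\sigma)$, where $n=\operatorname{dist}_{X\setminus F}(a_v,w)$ and
$$\sigma=d+1-|a_v\cap F|-|w\cap F|,\qquad n-\sigma=\delta(v,w)-d-1. \tag{4}$$

**Lemma 12.**

1. $R_v\subseteq T(v,v)$.
2. If $T(v,w)$ meets $T(v',w')$, then $v$ is linked to $w'$ or $v'$ is linked to $w$.
3. Let $\mathcal P$ be a set of pairs such that every string occurring in them is linked to at most $\Lambda$ strings. Suppose that $\operatorname{vol}T(v,w)\ge b>4\Lambda$ for all $(v,w)\in\mathcal P$, and that each point lies in $T(v,w)$ for at most $\mu$ of these pairs. Then $|\mathcal P|\le4\mu\Delta/(b-4\Lambda)$.

*Proof.* For the first claim, the coordinates in $F$ contribute at most $|a_v\cap F|+|v\cap F|$ to the difference defining $R_v$.

If the second claim failed, then (3) would give $h_v\ge\ell_w>h_{v'}\ge\ell_{w'}>h_v$ at a common point.

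By the first two claims, $T(v,w)$ meets at most $2\Lambda$ regions when $(v,w)\in\mathcal P$. So at least $b-4\Lambda$ of its volume lies outside the regions $R_z$ with $t_z\in\{1,2\}$. By (1), the total volume outside those regions is at most $4\Delta$. The third claim follows. ∎

**Lemma 13.** There are at most $\Delta/d^2$ long strings.

*Proof.* Let $F$ be the set of non-frequent coordinates. Every string is linked to at most $9d^6+1\le d^7$ strings. If $v$ is long, then (4) for the pair $(v,v)$ has $n\ge\sigma$ and $\sigma\le d-K$. Hence $\operatorname{vol}T(v,v)\ge2^{K-1}$.

Apply Lemma 12(3) to these pairs. By Lemma 12(2) we may take $\Lambda=\mu=d^7$. The resulting bound $4d^7\Delta/(2^{K-1}-4d^7)$ is at most $\Delta/d^2$ for large $d$. ∎

## 4 Medium and frequent coordinates

Call $v$ *regular* if it is short and $t_v\in\{1,2\}$. Its region has volume 1 or 2. A *hole* is a point of $Q$ that lies in the region of no regular string. By (1) and Lemma 13, there are at most $5\Delta$ irregular strings, and the holes have volume at most $5\Delta$.

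### 4.1 Adjacent regions

The *type* of a regular string $v$ at $y\in Y$ is $*$ if $y\in J_v$. Otherwise it is the common bit of $v$ and $a_v$ at $y$. Thus $v$ uses $y$ iff its type is not 0. The next lemma says that every change of type leaves a hole.

**Lemma 14.** Let $v\ne w$ be regular, with $x\in R_v$ and $x+u\in R_w$. Suppose that their types at $y$ differ. Then one of the following holds:

- $y\in J_v\setminus J_w$ and $x+y$ is a hole;
- $y\in J_w\setminus J_v$ and $x+u+y$ is a hole.

*Proof.* Let $\lambda$ denote the distance to the nearest member of $V$. By Lemma 10(1),
$$\lambda(x)<\operatorname{dist}(x,w)\le\lambda(x+u)+1.$$
By symmetry, $\lambda(x)=\lambda(x+u)$. The same argument applies to any two adjacent points in different regions. Note also that $u\in J_v\cap J_w$, so $y\ne u$.

Suppose that $y\notin J_v\cup J_w$. Then $x+y\in R_v$ and $x+u+y\in R_w$, so $\lambda$ agrees on these points too. Flipping $y$ therefore changes the distances to $v$ and to $w$ in the same way. So $v$ and $w$ have the same bit at $y$, and hence the same type, a contradiction.

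By symmetry, let $y\in J_v\setminus J_w$. Then $x+u+y\in R_w$, so $\lambda(x+u+y)=\lambda(x)\pm1$. The point $x+y$ lies in neither $R_v$ nor $R_w$. If it lay in a third region, we would have $\lambda(x)=\lambda(x+y)=\lambda(x+u+y)$. So it is a hole. ∎

**Lemma 15.** A hole has at most $2d+1$ neighbours that are not holes. At most $2K+1$ of them lie in non-frequent directions.

*Proof.* Let $x$ be a hole. Whenever $x+u$ is not a hole, let $v_u$ be the regular string whose region contains it. Then $u\in J_{v_u}$.

For two such directions $u\ne u'$, we have $u'\in J_{v_u}$ or $u\in J_{v_{u'}}$. Otherwise $x+u+u'$ lies in both regions, so $v_u=v_{u'}$, which contradicts $u\in J_{v_u}$. Any $k$ such directions therefore satisfy $\binom k2\le kd$. If they are all non-frequent, then $\binom k2\le kK$, since regular strings are short. ∎

### 4.2 Counting by isoperimetry

Give each edge of $Q$ the weight $2^d/|Q|$, and let $\partial U$ be the total weight of the edges leaving $U$. The edge-isoperimetric inequality for the cube [3] states that every non-empty $U\subseteq Q$ satisfies
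$$\partial U\ge\operatorname{vol}U\cdot\log\,(2^d/\operatorname{vol}U). \tag{5}$$

**Proposition 16.** The degrees of the shared non-frequent coordinates sum to $O(K\Delta)$. Hence there are $o(\Delta)$ medium coordinates.

*Proof.* For such a coordinate $y$, let $U_y$ be the union of the regions of the regular strings that use $y$. Then $\operatorname{vol}U_y\le2d^5$. If $U_y$ is non-empty, then by (5) its points have on average at least $d-1-5\log d\ge3d/4$ neighbours outside $U_y$. Each point has at most $d$ such neighbours, since $|J_v|\le d$. So at least half of the points of $U_y$ have at least $d/2$ of them.

Let $x$ be one of these points. If one of its neighbours outside $U_y$ is not a hole, that neighbour lies in the region of a regular string of type 0 at $y$. By Lemma 14, $x+y$ is then a hole. So there are two cases.

- *$x$ is adjacent to at least $d/2$ holes.* By Lemma 15, all such points of $Q$ have volume at most $5\Delta(2d+1)/(d/2)=O(\Delta)$. Each lies in at most $K$ of the sets $U_y$.
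- *$x+y$ is a hole.* By Lemma 15, these points have volume at most $5\Delta(2K+1)$, summed over $y$.

Hence $\sum_y\operatorname{vol}U_y=O(K\Delta)$. This bounds the contribution of the regular strings to the degree sum. The short irregular strings contribute at most $5K\Delta$, and the long ones at most $9\Delta/d$.

The number of medium coordinates is therefore $O(K\Delta/D)=O(\Delta/K)$. ∎

**Proposition 17.** There are at most $d+o(\Delta)$ frequent coordinates.

*Proof.* For $y\in Y$ and $\tau\in\{*,1\}$, let $U_{y,\tau}$ be the union of the regions of the regular strings of type $\tau$ at $y$. We first bound $\sum_{y,\tau}\partial U_{y,\tau}$.

The edges between holes and non-holes have weight at most $5\Delta(2d+1)$. Each is counted at most $9d$ times.

Any other edge leaving $U_{y,\tau}$ joins two regions with different types at $y$. By Lemma 14, the edge and $y$ are specified by three choices: a hole $x$, a direction $y$ with $x+y\in R_v$ for some regular $v$, and a direction in $J_v$. These choices have total weight at most $5\Delta(2d+1)d$. Each is counted for at most two values of $\tau$.

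Applying (5) to $U_{y,\tau}$ or to its complement, we obtain
$$\sum_{y,\tau}\min\{\operatorname{vol}U_{y,\tau},\ 2^d-\operatorname{vol}U_{y,\tau}\}=O(d^2\Delta). \tag{6}$$

Call $(y,\tau)$ *dominant* if $\operatorname{vol}U_{y,\tau}>2^{d-1}$. Consider the shared coordinates that occur in no dominant pair. By (6), their degrees sum to at most $O(d^2\Delta)+45d\Delta$, where the last term accounts for irregular strings. So only $O(\Delta/d^3)$ of them are frequent.

It remains to count the dominant pairs. Each point lies in at most $9d$ of the sets $U_{y,\tau}$, so there are at most $18d$ such pairs. If $\Delta\ge d^2$, this is $o(\Delta)$.

Suppose that $\Delta<d^2$. By (6), all but $O(d^4)$ regular strings have type $\tau$ at $y$ for every dominant pair $(y,\tau)$ simultaneously. There are at least $(2^d-5\Delta)/2$ regular strings and at most $5\Delta$ others. So the strings with this property form more than half of $V$. No coordinate belongs to more than half of $V$, so every dominant pair has $\tau=*$. Their coordinates thus lie in a single set $J_v$, which has at most $d$ elements. ∎

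## 5 Rare coordinates

In this section $F$ is the set of rare coordinates, and the notions of Section 3.3 refer to this $F$. Every short string is linked to at most
$$\Lambda:=KD+1=O(\log^6d)$$
strings.

### 5.1 Levels

A pair $(v,w)$ of short strings, possibly equal, is *deep* if $\delta(v,w)\ge d+3$. A string is *tame* if it is short and is not the first member of a deep pair.

**Lemma 18.** There are $o(\Delta)$ strings that are not tame, and together they use $o(\Delta)$ rare coordinates.

*Proof.* Let $(v,w)$ be deep. By (4) and Lemma 9(2), $\operatorname{vol}T(v,w)\ge d/16$. The strings $v$ and $w$ are linked, since otherwise $\delta(v,w)\le d$. By Lemma 12(2), a point of $T(v,w)$ therefore lies in $T(v',w')$ for at most $2\Lambda^2$ deep pairs $(v',w')$. Lemma 12(3) now shows that there are $O(\Lambda^2\Delta/d)$ deep pairs.

Their first members use $O(K\Lambda^2\Delta/d)=o(\Delta)$ rare coordinates. By Lemma 13, there are at most $\Delta/d^2$ long strings, and they use at most $9\Delta/d$ coordinates. ∎

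For tame $v$, put
$$A_v=a_v\cap F,\qquad B_v=v\cap F,\qquad G_v=(a_v+v)\setminus F.$$
We have $\delta(v,v)=d+1+e_v+2|A_v\cap B_v|\le d+2$. Hence $A_v\cap B_v=\varnothing$ and $e_v\in\{0,1\}$. Moreover,
$$|A_v|+|B_v|\le K,\qquad |G_v|=d+1+e_v-|A_v|-|B_v|.$$
Let $S_v$ be the subcube of $Q$ whose points agree with $v$ on $G_v$. Then
$$\operatorname{vol}S_v=2^{|A_v|+|B_v|-1-e_v},\qquad h_v(x)-\ell_v(x)=e_v\quad\text{for }x\in S_v. \tag{7}$$
In particular $S_v\subseteq T(v,v)$. If $v$ is also regular, then $R_v\subseteq S_v$.

A tame string $v$ *occupies level $j$ at $x$* if $x\in S_v$ and $j$ is an integer with $\ell_v(x)\le j\le h_v(x)$. By (2), we have $h_v(x)-\ell_w(x)\le1$ for all tame $v,w$. So at most two levels are occupied at any point, and if there are two, they are consecutive.

Let $Q_i$ be the set of points with exactly $i$ occupied levels. A point of $Q_0$ is a hole or lies in the region of a regular string that is not tame. Thus $\operatorname{vol}Q_0=O(\Delta)$. We show that the empty points compensate for the doubly occupied ones.

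**Lemma 19.** $\operatorname{vol}Q_2\le\operatorname{vol}Q_0+o(\Delta)$.

*Proof.* Call a point *exceptional* if it lies in $S_v\cap S_z$ for tame $v,z$ with $|G_v\setminus G_z|>2K$. Such an intersection has volume at most $2^{-2K}\operatorname{vol}S_z\le2^{-K}$. The two strings are distinct, and they are linked by Lemma 12(2). By Proposition 16, the number of ordered pairs of distinct linked strings is at most
$$\sum_{y\in Y\cap F}(\deg y)^2=O(DK\Delta).$$
So the exceptional points have volume $o(\Delta)$.

Let $x\in Q_2$ have the occupied levels $j$ and $j+1$. Fix tame strings $v_x,w_x$ with
$$x\in S_{v_x}\cap S_{w_x},\qquad h_{v_x}(x)=j+1,\qquad \ell_{w_x}(x)=j.$$
We claim:

$(\star)$ If $z$ is tame and $S_z$ contains a neighbour $x'$ of $x$, then $z$ is linked to $v_x$ or to $w_x$.

Otherwise (3) gives both $\ell_z(x')\ge j+1$ and $h_z(x')\le j$, contrary to (7). We now count the edges between $Q_2$ and $Q_0$ from each side.

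*From $Q_2$.* Let $x\in Q_2$ be non-exceptional. Consider its neighbours $x+u$ with $u\in G_{v_x}$, of which there are at least $d-K$. By $(\star)$, at most $2\Lambda$ of the subcubes $S_z$ contain any of them. If $x\notin S_z$, then $S_z$ contains at most one neighbour of $x$. If $x\in S_z$, then $x+u\in S_z$ requires $u\in G_{v_x}\setminus G_z$, which leaves at most $2K$ choices. So $x$ has at least $d-5K\Lambda$ neighbours in $Q_0$.

*From $Q_0$.* Let $q\in Q_0$ have a neighbour $x=q+u_0$ in $Q_2$, and put $v=v_x$. Since $q\notin S_v$, we have $u_0\in G_v$. Suppose that $x'=q+u$ is in $Q_2$ and $u\notin G_v$. Then $S_v$ contains $x+u$, which is a neighbour of $x'$. By $(\star)$ applied to $x'$, some $z\in\{v_{x'},w_{x'}\}$ is linked to $v$. The subcube $S_z$ contains $q+u$ but not $q$, so $z$ determines $u$. Hence $q$ has at most $|G_v|+\Lambda\le d+2+\Lambda$ neighbours in $Q_2$.

Together these give
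$$(d-5K\Lambda)\,(\operatorname{vol}Q_2-o(\Delta))\le(d+2+\Lambda)\operatorname{vol}Q_0 .$$
The lemma follows, since $K\Lambda=o(d)$ and $\operatorname{vol}Q_0=O(\Delta)$. ∎

### 5.2 A set-pair inequality

The strings occupying one level at one point will form a set-pair system in the sense of Bollobás [2]. We need a weighted bound on its ground set. The disjoint-events step below is Tuza's inequality [11], and a closely related weighted bound for ground sets appears in the work of Iarovikova, Kupavskii, Liu, Lobatskii and Shubin [6]. We prove the form that we use.

**Lemma 20.** Let $(A_i,B_i)$ be finitely many pairs of finite sets, with $A_i\cap B_i=\varnothing$ and $A_i\cap B_j\ne\varnothing$ for $i\ne j$. Suppose that each element $y$ lies in at most $m_y$ of the $A_i$ and in at most $n_y$ of the $B_i$. Put
$$\gamma_i=\sum_{y\in A_i}\frac1{1+n_y}+\sum_{y\in B_i}\frac1{1+m_y}.$$
Then $\sum_i\gamma_i\,2^{1-|A_i|-|B_i|}\le1$.

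*Proof.* Order the indices uniformly at random. Let $A_i'$ consist of the elements of $A_i$ that lie in some later $B_j$. Let $B_i'$ consist of the elements of $B_i$ that lie in some earlier $A_j$. Put $f_i=|A_i\setminus A_i'|+|B_i\setminus B_i'|$.

If $i$ precedes $j$, then $A_i'\cap B_j'\supseteq A_i\cap B_j\ne\varnothing$. So, for a fixed order and a uniformly random subset of the ground set, the events "the subset avoids $A_i'$ and contains $B_i'$" are pairwise disjoint. Hence
$$\sum_i2^{f_i-|A_i|-|B_i|}\le1 .$$

An element $y\in A_i$ is omitted from $A_i'$ with probability at least $1/(1+n_y)$, and similarly for $B_i$. Thus $\mathbb E f_i\ge\gamma_i$. Now use $2^f\ge2f$ for integers $f\ge0$, and take expectations. ∎

**Proposition 21.** There are at most $(3/4+o(1))\Delta$ rare shared coordinates.

*Proof.* For $y\in F$, let $m_y$ and $n_y$ count the tame strings $v$ with $y\in A_v$ and with $y\in B_v$, respectively. Define $\gamma_v$ from these numbers as in Lemma 20.

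If distinct strings $v,w$ occupy the same level at $x$, then $h_v(x)\ge\ell_w(x)$. By (3), $A_v\cap B_w\ne\varnothing$. So Lemma 20 applies to each occupied level at each point.

Sum these inequalities over the levels and integrate over $Q$. A tame string $v$ occupies $1+e_v=2^{e_v}$ levels at each point of $S_v$. By (7), its total contribution is exactly $\gamma_v$. With Lemma 19 we obtain
$$\sum_{y\in F}\Big(\frac{m_y}{1+n_y}+\frac{n_y}{1+m_y}\Big)=\sum_{v\text{ tame}}\gamma_v\le\operatorname{vol}Q_1+2\operatorname{vol}Q_2\le2^d+o(\Delta). \tag{8}$$

By Lemma 18, all but $o(\Delta)$ rare coordinates are used only by tame strings. Let $y$ be one of these. If $y$ is private, then $m_y=0$ and $n_y=1$, so its term in (8) is 1. If $y$ is shared, then $n_y\ge2$, and its term is at least $4/3$:

- for $m_y=0$ it is $n_y\ge2$;
- for $m_y=1$ it is $\frac1{1+n_y}+\frac{n_y}2\ge\frac43$;
- for $m_y\ge2$ it is $\frac{1+m_y}{1+n_y}+\frac{1+n_y}{1+m_y}-\frac1{1+n_y}-\frac1{1+m_y}\ge2-\frac23$.

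Let $M$ be the number of rare shared coordinates. There are $2^d-\Delta$ private coordinates, so (8) gives $2^d-\Delta+\frac43M\le2^d+o(\Delta)$. ∎

### 5.3 Proof of Theorem 6

By Propositions 16, 17 and 21, we have $|Y|\le d+(3/4+o(1))\Delta$. For all sufficiently large $d$, it follows that
$$|X|=2^d-\Delta+|Y|\le2^d+d-\Delta/5\le2^d+d .$$

Suppose that $|X|=2^d+d$. Then $\Delta=0$ and $|Y|=d$. All strings are regular and there are no holes. Since $Q$ is connected, Lemma 14 shows that all strings have the same type at each $y\in Y$. This type is $*$, because no coordinate is constant. Hence $J_v=Y$ and $t_v=1$ for every $v$. The regions are single points and partition $Q$, so each pattern on $Y$ occurs in exactly one member of $V$. Thus $V$ is $V_d$. ∎

## 6 Knowing how and frequency computation

We can now answer the question of the introduction. Write $[N]=\{1,\dots,N\}$.

**Theorem 22 (Local-to-global law).** Let $d\ge d_0$ and $n>d$. The formulae
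$$\Big(\bigwedge_{I\subseteq[N],\ |I|=n}\mathsf{Kh}\,\theta_d(I)\Big)\to\mathsf{Kh}\,\theta_d([N])$$
are valid for all $N\ge n$ iff $n\ge2^d+d$.

*Proof.* Let $N\ge n\ge2^d+d$, and suppose that the consequent fails in a model. By Proposition 3, the worlds give a set of strings on $[N]$ of radius greater than $d$. By Theorem 6, some projection onto at most $2^d+d$ coordinates has radius greater than $d$. Adding coordinates cannot decrease the radius, so some conjunct of the antecedent fails.

If $n<2^d+d$, take $N=2^d+d$ and let the worlds be the members of $V_d$. By Propositions 3 and 4, this is a countermodel. ∎

Recall that a language belongs to $(m,n)\mathrm P$ if a polynomial-time algorithm, given $n$ distinct words, returns $n$ membership bits of which at least $m$ are correct.

**Theorem 23 (The Hinrichs–Wechsung conjecture for large $d$).** Let $d\ge d_0$ and $1\le m<m'$. Then
$$(m,m+d)\mathrm P=(m',m'+d)\mathrm P\quad\text{iff}\quad m\ge2^d .$$

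*Proof.* The inclusion $(m+1,m+d+1)\mathrm P\subseteq(m,m+d)\mathrm P$ always holds: add a new word to the query and discard its answer. By [5], this inclusion is strict for $m<2^d$. It remains to prove the reverse inclusion for $m\ge2^d$. We use the standard passage from sets of strings to algorithms (cf. [5, 7]).

Put $n=m+d$, and take an $(m,n)$-algorithm for a language. Given $n+1$ distinct words, run it on each of the $n+1$ subtuples of length $n$. Let $V\subseteq\{0,1\}^{n+1}$ consist of the strings that are within distance $d$ of every returned answer, on the corresponding coordinates. The true membership string belongs to $V$.

Every projection of $V$ onto $n\ge2^d+d$ coordinates has radius at most $d$. By Theorem 6, $V$ has radius at most $d$. We output a centre of $V$. It contains at most $d$ errors, and since $n$ is fixed, it can be read from a finite table. ∎

**Remark 1.** For each fixed $d$, the hierarchy collapses for all large $m$ by [5]. So Theorem 23 leaves only finitely many pairs $(m,d)$ for which the equality $(m,m+d)\mathrm P=(m+1,m+d+1)\mathrm P$ is undecided. Our simulation makes a fixed number of non-adaptive calls and one table lookup. The collapse at $m=2^d$ therefore holds in every model of computation closed under these operations, for example in logarithmic space.

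## 7 Conclusions and future work

We have determined, for all large $d$, exactly when know-how with $d$ errors passes from small groups of polar questions to a whole list. The threshold is $2^d+d$, and only one critical set attains it. Through the connection between generalized tensors and frequency computation, this settles all but finitely many instances of the Hinrichs–Wechsung conjecture.

Two problems remain. The first is to remove the assumption $d\ge d_0$. Our proof needs $d$ to dominate a power of $\log d$, so small values seem to require another idea. The second concerns questions with more than two mutually exclusive answers. The bound of [1] on the number of strings holds over every alphabet, whereas our packing of regions uses binary strings. Is the threshold still $2^d+d$ for a multiple-choice exam?
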